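\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\eps{\epsilon}
\def\l{\lambda}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\S{{\cal S}}
\def\A{{\cal A}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\T}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{titlepage}
Claude. Autonomous unpublished manuscript
\begin{center}
\vskip .4in
{\large \bf Perturbative solutions of systems of unilateral matrix equations}
\end{center}
\vskip .25in

\begin{abstract}
A left-unilateral system for $d$ commuting matrices $x_1,\ldots,x_d$ is a set
of equations such as
$$
x_i^{n_i}=1+\eps\sum_m a_{i,m}\,x_1^{m_1}\cdots x_d^{m_d},\qquad i=1,\ldots,d,
$$
with matrix coefficients standing to the left of the unknowns. For one equation
the traces of the powers of the perturbative solution are known to be
symmetrized in the coefficients. We prove this for every $d$, assuming only that
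the $d$ characteristic polynomials commute at equal values of their arguments.
We give the expansion in closed form, and we express the solution itself as a
quotient of two symmetrized series. The proof yields a noncommutative version of
Good's inversion formula, whose linear case is the master theorem for Manin
matrices. We also prove a converse for one equation: with terms $x^l a_{lr}x^r$,
$l+r<n$, the trace of a nonzero power of the solution is symmetrized only if the
equation is unilateral up to a common factor.
\end{abstract}
\end{titlepage}

\section{Introduction}

The elimination of the auxiliary fields from certain duality invariant
Born-Infeld Lagrangians leads to a matrix equation whose coefficients all stand
on one side of the unknown \cite{BMZ,ABMZ1}. Those papers conjectured that the
trace of its perturbative solution is found by solving the equation for commuting
coefficients and symmetrizing the result. Proofs were given by Aschieri, Brace,
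Morariu and Zumino \cite{ABMZ2} and by Schwarz \cite{Schwarz}. Cerchiai and
Zumino \cite{CZ} unified them by means of the generalized Bezout theorem and
obtained the explicit expansion of $\T x^s$ for
\be
x^n=1+\eps\,(a_0+a_1x+\ldots+a_{n-1}x^{n-1})\: ;
\label{one}
\ee
see \cite{AFZ} for a review. These results concern one equation in one unknown,
and so do the noncommutative Lagrange formulas of \cite{Gessel,NT}.

For several unknowns and commuting coefficients one has Good's inversion formula
\cite{Good}. For noncommuting coefficients the closest results known to us are of
two kinds. The linear case of Good's formula, which is MacMahon's master theorem,
was extended to right-quantum matrices by Garoufalidis, L\^e and Zeilberger
\cite{GLZ}; see also \cite{KP,Han}. Graf and Townsend \cite{GT} recently computed
the multidimensional residue of a Kronecker product of resolvents at the simple
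eigenvalues of a multiparameter eigenvalue problem.

Here we extend the symmetrized trace theorem, together with the expansion of
\cite{CZ}, to nonlinear systems in any number of unknowns. For one equation the
proof rests on taking the trace of the logarithm of a factorization
$P(\l)=Q(\l)(\l-x)$. A system has no such factorization, and its residue formula
contains a Jacobian with noncommuting entries, so that the symmetry is not
manifest. We deal with both difficulties by using a noncommutative Bezoutian.
Bezoutians and traces of differential forms are familiar tools in the theory of
residues \cite{SS,Lipman}, which served as our model; everything we need is
proved below. Section 2 contains the main result. In Section 3 we deduce a
noncommutative Good formula and discuss our hypothesis. In Section 4 we show that
the position of the coefficients in (\ref{one}) is essential.

We end this section with our conventions. The coefficients belong to an
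associative complex algebra $\A$ with unit, and $\T$ is any linear map on $\A$
with $\T ab=\T ba$. It may be the matrix trace, or the projection onto
$\A/[\A,\A]$, which for a free algebra is the cyclic average of \cite{ABMZ1}.
All series are formal. A superscript $c$ indicates that the coefficients have
been replaced by independent commuting symbols. The linear map $\S$ sends a
monomial in these symbols to the average of the products of the corresponding
coefficients in all orders. By multilinearity,
\be
\S(\ell_1\cdots\ell_N)=\frac1{N!}\sum_{\tau\in S_N}
\S(\ell_{\tau(1)})\cdots\S(\ell_{\tau(N)})
\label{sym}
\ee
whenever the $\ell_j$ have degree at most one in the symbols.

The variables $\l=(\l_1,\ldots,\l_d)$ commute with everything, and we use
multi-index notation. Let $F=\sum_mF_m\l^m$ with $F_m\in\A[[\eps]]$, and let
$\Phi_1,\ldots,\Phi_d\in\eps\A[[\eps]]$ commute with each other. We define
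$F(\Phi)=\sum_mF_m\Phi^m$. Since $(HF)(\Phi)=\sum_mH_mF(\Phi)\Phi^m$, we have
\be
F(\Phi)=0\quad\Longrightarrow\quad (HF)(\Phi)=0
\label{ideal}
\ee
for every power series $H$.

\section{The Trace of the Solutions of Unilateral Systems}

Consider the system
\be
x_i^{n_i}=1+\eps\,a_i(x),\qquad a_i(x)=\sum_m a_{i,m}\,x^m,\qquad i=1,\ldots,d,
\label{system}
\ee
where the $n_i$ are positive integers and the sums are finite. We call it
{\em compatible} if
\be
[a_i(\l),a_j(\l)]=0\qquad\mbox{for all $i,j$ and all }\l\in\C^d .
\label{compat}
\ee
For $d=1$ this is no restriction. For $d>1$ it holds if the coefficients of
different equations act on different factors of a tensor product, as in
\cite{GT}. It does not, however, require those coefficients to commute: for
example, the $a_i(\l)$ may be any scalar polynomials in $\l$ and in one arbitrary
matrix polynomial $L(\l)$.

To a family $\nu=(\nu_{i,m})$ of nonnegative integers and to $s\in\C^d$ we
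associate
\be
k_i=\sum_m\nu_{i,m},\quad L_{ij}=\sum_m\nu_{i,m}\,m_j,\quad
w_j=s_j+\sum_iL_{ij},\quad I=\{i:k_i>0\}.
\label{data}
\ee
We write $|\nu|=\sum\nu_{i,m}$ and $\nu!=\prod\nu_{i,m}!$, and we denote by
$\S(a^\nu)$ the symmetrized product containing each $a_{i,m}$ exactly
$\nu_{i,m}$ times. Our main result is the following.

\medskip
{\em A compatible system (\ref{system}) has exactly one solution in mutually
commuting series $x_i=1+O(\eps)$. For every $s\in\C^d$ the monomial
$x^s=x_1^{s_1}\cdots x_d^{s_d}$ satisfies $\T x^s=\T\S\big((x^c)^s\big)$.
Explicitly,
\be
\T x^s=\sum_\nu\eps^{|\nu|}\,\frac{\T\S(a^\nu)}{\nu!}\,
\det_{i,j\in I}\big(w_j\delta_{ij}-L_{ij}\big)
\prod_{j\in I}\frac{1}{n_j^{k_j}}\prod_{r=1}^{k_j-1}(w_j-rn_j)\: .
\label{main}
\ee
Without the trace one has
\be
x^s=M_s\,M_0^{-1},\qquad
M_s=\sum_\nu\eps^{|\nu|}\,\frac{\S(a^\nu)}{\nu!}
\prod_{j=1}^d\frac{1}{n_j^{k_j}}\prod_{r=0}^{k_j-1}(w_j-rn_j)\: .
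\label{quotient}
\ee}

\noindent
Powers are defined by the binomial series, and empty products and determinants
equal $1$. The solutions around other roots of unity are obtained by rescaling
the $x_i$. Since $\T$ is arbitrary, (\ref{main}) says that at each order $x^s$ is
a sum of symmetrized products and commutators.

For $d=1$ and $\nu\ne0$ the determinant in (\ref{main}) equals $s$, and we obtain
the main formula of \cite{CZ}. In that case (\ref{quotient}) is the expansion of
the classical representation of a solution as a quotient of two contour integrals
of the resolvent \cite{GLR}. For commuting coefficients, series of the type
(\ref{main}) go back to Mellin \cite{Mellin}; for systems see \cite{Kulikov}.

For the proof we put $\Phi_i=x_i^{n_i}-1$, so that $x_i=(1+\Phi_i)^{1/n_i}$.
The system becomes
\be
\Phi_i=\eps A_i(\Phi),\qquad [A_i(\l),A_j(\l)]=0\: ,
\label{local}
\ee
with $A_i(\l)=\sum_ma_{i,m}\prod_j(1+\l_j)^{m_j/n_j}$. More generally, we allow
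the $A_i$ to be any commuting elements of $\A[[\l]]$. We shall show that
(\ref{local}) has a unique commuting solution $\Phi=O(\eps)$, and that
\be
\T f(\Phi)=\T\S f(\Phi^c)\qquad\mbox{for every }f\in\C[[\l]]\: .
\label{general}
\ee

The first step is to construct the solution. The characteristic series
$P_i(\l)=\l_i-\eps A_i(\l)$ commute with each other. We invert them by expanding
in $\eps$:
\be
P_i^{-1}=\sum_{k\ge0}\frac{\eps^kA_i^k}{\l_i^{k+1}},\qquad
G=P_1^{-1}\cdots P_d^{-1}\: .
\ee
Let $\Res$ denote the coefficient of $(\l_1\cdots\l_d)^{-1}$. For
$F\in\A[[\l,\eps]]$ we define
\be
M(F)=\Res(FG)=\sum_{k\in{\mathbb N}^d}\eps^{|k|}\,[\l^k]\,
\big(FA_1^{k_1}\cdots A_d^{k_d}\big)\: ,
\label{M}
\ee
where $[\l^k]$ extracts a coefficient. The series $M(1)=1+O(\eps)$ is invertible.
The product $P_iG=GP_i$ contains no negative power of $\l_i$, and hence
$M(HP_i)=0$ for every power series $H$.

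Any $F$ can be written as
$$
F=F|_{\l=0}+\sum_iF^{(i)}\l_i
=F|_{\l=0}+\sum_iF^{(i)}P_i+\eps\sum_iF^{(i)}A_i\: .
$$
Treating the last term in the same way and iterating, we find a division with
remainder,
\be
F=\rho(F)+\sum_iH_iP_i,\qquad \rho(F)\in\A[[\eps]]\: .
\label{division}
\ee
Applying $M$ gives $\rho(F)=M(F)M(1)^{-1}$. The remainder is therefore unique,
and it is linear under left multiplication by $\A[[\eps]]$.

We set $\Phi_i=\rho(\l_i)=\eps\rho(A_i)$. Since $\l_i$ is central, multiplying
(\ref{division}) by $\l_i$ shows that $\rho(F\l_i)=\rho(F)\Phi_i$. In particular
$\Phi_i\Phi_j=\rho(\l_i\l_j)=\Phi_j\Phi_i$. It also follows that
$\rho(F)=F(\Phi)$ if $F$ is a polynomial in $\l$. This extends to power series,
because the terms of degree at least $N$ contribute $O(\eps^N)$ to both sides.
Taking $F=P_i$ we see that $\Phi$ solves (\ref{local}). If $\Phi'$ is another
commuting solution, we evaluate (\ref{division}) for $F=\l_i$ at $\Phi'$, and
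(\ref{ideal}) gives $\Phi'_i=\Phi_i$. We have proved existence, uniqueness and
the identity
\be
M(F)=F(\Phi)\,M(1)\: .
\label{moment}
\ee

This already gives (\ref{quotient}). Since the $A_i$ commute, (\ref{sym}) implies
$A^k=\S((A^c)^k)$. For the system (\ref{system}) and
$f=\prod_j(1+\l_j)^{s_j/n_j}$ we thus have
$$
fA^k=\sum_\nu\frac{k_1!\cdots k_d!}{\nu!}\,\S(a^\nu)\prod_j(1+\l_j)^{w_j/n_j},
$$
where the sum runs over the $\nu$ with the given $k$. The binomial theorem and
(\ref{M}) now yield $M(f)=M_s$.

The second step is to find the inverse of $M(1)$. Let $\theta_1,\ldots,\theta_d$
be Grassmann variables which commute with $\A$, and let
$\Psi(\l)=\sum_i\theta_iP_i(\l)$. Compatibility means that
\be
\Psi(\l)^2=0\: .
\label{nil}
\ee
We introduce a second set of central variables $\mu$ and pass from $\l$ to $\mu$
one coordinate at a time, through the points
$\xi_j=(\mu_1,\ldots,\mu_j,\l_{j+1},\ldots,\l_d)$. The difference quotients
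\be
\Psi_j=\frac{\Psi(\xi_{j-1})-\Psi(\xi_j)}{t_j},\qquad t_j=\l_j-\mu_j,
\ee
are power series in $\l$ and $\mu$. By (\ref{nil}) they satisfy
\be
\Psi(\xi_{j-1})\,\Psi_j+\Psi_j\,\Psi(\xi_j)
=\frac{\Psi(\xi_{j-1})^2-\Psi(\xi_j)^2}{t_j}=0\: .
\label{intertwine}
\ee
Let $B_r$ be the coefficient of $\theta_1\cdots\theta_r$ in $\Psi_1\cdots\Psi_r$,
with $B_0=1$. The Bezoutian of the system is
\be
B(\l,\mu)=B_d=\sum_{m,m'}B_{mm'}\,\l^m\mu^{m'}\: .
\label{bezoutian}
\ee
We claim that
\be
\sum_{m,m'}M(\l^m)\,B_{mm'}\,\Phi^{m'}=1\: .
\label{key}
\ee

To see this, expand $t_j^{-1}=\sum_{k\ge0}\mu_j^k\l_j^{-k-1}$ and define, for
$0\le r\le d$,
\be
K_r(\mu)=\Res\Big(P_1(\l)^{-1}\cdots P_r(\l)^{-1}\,
t_{r+1}^{-1}\cdots t_d^{-1}\,B_r\Big)\: .
\ee
The residue is taken in $\l$, so that $K_r\in\A[[\mu,\eps]]$. We have $K_0=1$,
and $K_d(\Phi)$ is the left-hand side of (\ref{key}). Repeated use of
(\ref{intertwine}), together with
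$\Psi(\xi_{r-1})=\Psi(\mu)+\sum_{j\ge r}t_j\Psi_j$, gives
$$
\Psi(\l)\,\Psi_1\cdots\Psi_{r-1}=(-1)^{r-1}\,\Psi_1\cdots\Psi_{r-1}
\Big(\Psi(\mu)+\sum_{j\ge r}t_j\Psi_j\Big)\: .
$$
We take the coefficient of $\theta_1\cdots\theta_r$. The term $\theta_rP_r(\l)$
on the left contributes $(-1)^{r-1}P_r(\l)B_{r-1}$, and the term $j=r$ on the
right contributes $(-1)^{r-1}t_rB_r$. Hence
\be
P_r(\l)B_{r-1}-t_rB_r=\sum_{i<r}P_i(\l)\,U_i+\sum_{j>r}t_jV_j
+\sum_{i\le r}W_i\,P_i(\mu)
\label{step}
\ee
for certain power series $U_i,V_j,W_i$. We multiply (\ref{step}) on the left by
$P_1(\l)^{-1}\cdots P_r(\l)^{-1}t_r^{-1}\cdots t_d^{-1}$ and take the residue.
The left-hand side becomes $K_{r-1}-K_r$. The term with $U_i$ has no negative
power of $\l_i$, and the term with $V_j$ has none of $\l_j$, so both drop out.
What remains is a sum of left multiples of the $P_i(\mu)$, which vanishes at
$\mu=\Phi$ by (\ref{ideal}). Thus $K_r(\Phi)=K_{r-1}(\Phi)$ for all $r$, and
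(\ref{key}) is proved.

The third step is a residue formula for the trace. On the diagonal the Bezoutian
reduces to an ordered Jacobian,
\be
J(\l)=B(\l,\l)=\sum_{\sigma\in S_d}\sgn\sigma\;
\partial_1P_{\sigma(1)}\cdots\partial_dP_{\sigma(d)}\: .
\ee
By (\ref{moment}) and the commutativity of the $\Phi_i$,
$$
M(fJ)=\sum_{m,m'}B_{mm'}\,\Phi^{m'}f(\Phi)\,M(\l^m)\: .
$$
Under the trace the last factor can be brought to the front, and (\ref{key})
gives
\be
\T f(\Phi)=\Res\; f\,\T(JG)\: .
\label{residue}
\ee
We are free to renumber the equations and the unknowns by the same permutation
$\pi$. Therefore (\ref{residue}) also holds with $J$ replaced by
\be
J_\pi=\sum_{\sigma\in S_d}\sgn\sigma\;
\partial_{\pi(1)}P_{\sigma\pi(1)}\cdots\partial_{\pi(d)}P_{\sigma\pi(d)}\: .
\ee

In (\ref{residue}) the $d$ derivatives stand next to each other, whereas a
symmetrized product distributes them among the factors $A_i$, with which they
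need not commute. The fourth step is to show that this makes no difference. We
claim that for any monomials $F_0,\ldots,F_d$ in $A_1(\l),\ldots,A_d(\l)$
\be
\sum_{\sigma}\sgn\sigma\,\T\big(F_0\,\partial_1P_{\sigma(1)}\,F_1\cdots
\partial_dP_{\sigma(d)}\,F_d\big)=\T\big(J\,F_0F_1\cdots F_d\big)\: .
\label{order}
\ee
The left-hand side is the coefficient of $\theta_1\cdots\theta_d$ in
$\T(F_0\,\partial_1\Psi\,F_1\cdots\partial_d\Psi\,F_d)$. Differentiating
$\Psi^2=0$ and $[A_i,\Psi]=0$ we find
\be
\Psi\,\partial_j\Psi=-\partial_j\Psi\,\Psi,\qquad
[A_i,\partial_j\Psi]=[\Psi,\partial_jA_i]\: .
\ee
Moving one factor $A_i$ across $\partial_j\Psi$ therefore changes the trace by
a term $\T(Y_1[\Psi,\partial_jA_i]Y_2)$. Here $Y_1$ and $Y_2$ are products of
monomials in the $A$'s and of $j-1$ and $d-j$ derivatives of $\Psi$,
respectively. Now $\Psi$ commutes with the monomials and anticommutes with the
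derivatives. With $Y=Y_1\,\partial_jA_i\,Y_2$ the change is thus
$$
(-1)^{j-1}\,\T\big(\Psi Y-(-1)^{d-1}\,Y\Psi\big)\: .
$$
It vanishes by cyclicity, since $Y$ has degree $d-1$ in the $\theta$'s. All the
$A_i$ can therefore be moved to the right, which proves (\ref{order}). By
renumbering, the same holds for any order $\pi$ of the derivatives, with $J_\pi$
in place of $J$.

Finally, we apply (\ref{residue}) to the commutative algebra of symbols, with the
identity map as trace:
\be
f(\Phi^c)=\sum_k\eps^{|k|}\,[\l^k]\,\big(f\,J^c\,(A^c)^k\big)\: .
\label{comm}
\ee
For each $\sigma$, the corresponding term of $J^c(A^c)^k$ is a product of $d+|k|$
factors of degree at most one in the symbols. By (\ref{sym}), $\S$ averages over
the orderings of these factors. We label the factor $\partial_jP_{\sigma(j)}$ by
$j$, fix an ordering of the labelled factors, and sum over $\sigma$. By
(\ref{order}) the trace of the result is $\T(J_\pi A^k)$, where $\pi$ is the
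order in which the derivatives appear. Every $\pi$ occurs equally often, so
\be
\T\S f(\Phi^c)=\frac1{d!}\sum_{\pi\in S_d}\Res\;f\,\T(J_\pi G)=\T f(\Phi)\: .
\ee
This proves (\ref{general}). The coefficients in (\ref{main}) are consequently
those of the commutative series, which we compute in the appendix.

\section{Relation with the formulas of Good and MacMahon}

The identity (\ref{key}) also has a meaning without the trace. Put
$\tilde\Phi_i=M(1)^{-1}\Phi_iM(1)$, so that (\ref{moment}) reads
$M(\l^m)=M(1)\tilde\Phi^m$. If $A_i=\sum_mA_{i,m}\l^m$, the equation
$\Res(GP_i)=0$ becomes
$$
\tilde\Phi_i=\eps\sum_m\tilde\Phi^mA_{i,m}\: .
$$
Hence $\tilde\Phi$ is the commuting solution of the right-unilateral system with
the same coefficients. Combining (\ref{M}), (\ref{moment}) and (\ref{key}) we
obtain the following result.

\medskip
{\em If $A_1,\ldots,A_d\in\A[[\l]]$ commute, then for every $F\in\A[[\l]]$
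\be
\sum_{k\in{\mathbb N}^d}\eps^{|k|}\,[\l^k]\,\big(FA_1^{k_1}\cdots A_d^{k_d}\big)
=F(\Phi)\,\Big(\sum_{m,m'}\tilde\Phi^m\,B_{mm'}\,\Phi^{m'}\Big)^{-1} .
\label{good}
\ee}

\noindent
If $\A$ is commutative, then $\tilde\Phi=\Phi$ and the last bracket is
$\det(\delta_{ij}-\eps\,\partial_jA_i(\Phi))$. This is Good's formula
\cite{Good}.

If instead $A_i=\sum_jb_{ij}\l_j$, compatibility amounts to
$[b_{ik},b_{jl}]+[b_{il},b_{jk}]=0$. These relations define a Manin matrix, that
is, a right-quantum matrix with $q=1$. Now $\Phi=\tilde\Phi=0$, and (\ref{good})
with $F=1$ gives
\be
\sum_k\eps^{|k|}[\l^k]A^k=\Big(\sum_\sigma\sgn\sigma\,
(1-\eps b)_{\sigma(1)1}\cdots(1-\eps b)_{\sigma(d)d}\Big)^{-1} .
\ee
This is the master theorem of \cite{GLZ,KP} at $q=1$. Thus (\ref{good}) contains
both results.

Two remarks explain the role of (\ref{compat}). First, it is exactly the
condition under which a commuting perturbative solution exists around every
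point. Let $z\in\C^d$ have nonzero components, and consider
$x_i^{n_i}=z_i^{n_i}+\eps a_i(x)$ with $x_i=z_i+O(\eps)$. For a compatible system
a commuting solution exists, by Section 2 and a rescaling. Conversely, any
solution begins with $x_i=z_i+\eps\,a_i(z)/(n_iz_i^{n_i-1})$. The vanishing of
$[x_i,x_j]$ at order $\eps^2$ then forces $[a_i(z),a_j(z)]=0$, and if this holds
for all such $z$ we have (\ref{compat}).

Second, a commuting solution around a single point does not suffice for
(\ref{general}). Take the matrix units $e=E_{11}$, $a=E_{12}$, $b=E_{21}$ and
the system
$$
\Phi_1=\eps\,e,\qquad \Phi_2=\eps\,(a\Phi_1+b\Phi_2)\: .
$$
Since $ae=0$, it has the commuting solution $\Phi_1=\eps e$, $\Phi_2=0$. However,
the coefficient of $\eps^3$ in $\T\S\Phi_2^c$ is $\frac12\T(bae+bea)=\frac12$.

\section{Relation between unilateral and two-sided equations}

We return to one unknown and allow its powers to stand on both sides of the
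coefficients:
\be
x^n=1+\eps\sum_{(l,r)\in E}x^l\,a_{lr}\,x^r\: .
\label{two}
\ee
Here $E$ is a nonempty set of pairs of nonnegative integers with $l+r<n$, the
$a_{lr}$ are free generators, and $\T$ is the cyclic average. Comparing powers of
$\eps$ shows that there is a unique solution $x=1+O(\eps)$. We prove the
following converse to the theorem of \cite{ABMZ2,Schwarz,CZ}.

\medskip
{\em Fix any complex $s\neq0$. Then $\T x^s=\T\S\big((x^c)^s\big)$ if and only if
all pairs in $E$ have the same $l$, or all have the same $r$.}
\medskip

If all pairs have the same $l$, we multiply by $x^{-l}$ on the left and take
$\Phi=x^{n-l}-x^{-l}$ as the unknown. This change of variable is invertible at
$x=1$, and (\ref{general}) applies. The case of equal $r$ follows by reversing
all words.

If neither alternative holds, $E$ contains two pairs $(l_0,r_0)$ and $(l,r)$ with
$$
p=l-l_0\ne0,\qquad q=r-r_0\neq0\: .
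$$
We assume that the trace is symmetrized and derive a contradiction. We set all
other coefficients to zero, and write $a_0=\eps a_{l_0r_0}$, $a=\eps a_{lr}$ and
$h=l_0+r_0$. For $y=x^{n-h}-x^{-h}$ the equation becomes
\be
y=a_0+x^p\,a\,x^q\: .
\label{twoterm}
\ee
Here $x=X(y)$, where the scalar series $X(\l)=1+\l/n+\ldots$ is defined by
$X^{n-h}-X^{-h}=\l$. Let
$$
f=X^s,\qquad g=X^{p+q},\qquad \phi(u,v)=X(u)^pX(v)^q\: .
$$

The unilateral equation $\Phi=a_0+a\,g(\Phi)$ has the same commutative solution
as (\ref{twoterm}). Its characteristic series $P=\l-a_0-a\,g(\l)$ can be written,
by (\ref{twoterm}), as
$$
P=(\l-y)(1-Z),\qquad Z=(\l-y)^{-1}\big(g(\l)\,a-x^pax^q\big)\: .
$$
Hence $\T(P'P^{-1})=\T(\l-y)^{-1}-\sum_{k\ge1}\frac1k\,\partial_\l\T Z^k$.
Using (\ref{general}) and (\ref{residue}) and integrating by parts, we obtain an
exact expression for the failure of symmetrization:
\be
\T\S f(y^c)-\T f(y)=\sum_{k\ge1}\frac1k\,\Res\;f'(\l)\,\T Z^k\: .
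\label{defect}
\ee

The substitution $a_0=y-X(y)^paX(y)^q$ is invertible. We may therefore regard $y$
and $a$ as the free generators of the algebra of power series; the property of
being a sum of commutators in each degree is unaffected. The $k$-th term of
(\ref{defect}) has degree $k$ in $a$, so each term must vanish separately.

Now $\Res f'\,\T Z^k$ is obtained from the power series
\be
C_k(u_1,\ldots,u_k)=\Res\;f'(\l)\prod_{j=1}^k
\frac{g(\l)-\phi(u_j,u_{j+1})}{\l-u_j},\qquad u_{k+1}=u_1,
\ee
by replacing $u_1^{i_1}\cdots u_k^{i_k}$ with $\T(y^{i_1}a\cdots y^{i_k}a)$.
The series $C_k$ is cyclically symmetric, and distinct cyclic words are linearly
independent. It follows that $C_k=0$ for every $k$.

We need only $k=2$ and $k=3$. Put
$$
H(\l)=f'(\l)\,\big(g(\l)-\phi(u,v)\big)\big(g(\l)-\phi(v,u)\big)\: .
$$
Summing the residues at $\l=u$ and $\l=v$, and using $\phi(u,u)=g(u)$, we find
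\begin{align}
(u-v)\,C_2(u,v)&=H(u)-H(v)\: ,\label{C2}\\
(u-v)\,C_3(u,u,v)&=H(u)\,g'(u)-H(v)\,\frac{g(u)-g(v)}{u-v}\: .\label{C3}
\end{align}
Since $s$, $p$ and $q$ are nonzero, so is the series
$$
H(u)=f'(u)\,g(u)\,\big(X(u)^q-X(v)^q\big)\big(X(u)^p-X(v)^p\big)\: .
$$
The vanishing of (\ref{C2}) and (\ref{C3}) therefore implies
$g'(u)=(g(u)-g(v))/(u-v)$, so that $g=1+\beta\l$ for a constant $\beta$. In terms
of $X$ this says that $X^{l+r}=X^h+\beta(X^n-1)$. Distinct powers of $X$ are
linearly independent, and both $l+r$ and $h$ are less than $n$. Hence $\beta=0$
and $l+r=h$. As the two pairs are different, $0<h<n$.

With $g=1$, the vanishing of (\ref{C2}) gives $f'(u)=f'(v)$. Then $f=1+s\l/n$,
that is,
$$
X^s=1+\frac sn\,\big(X^{n-h}-X^{-h}\big)\: .
$$
The right-hand side contains three distinct powers of $X$ with nonzero
coefficients. This contradiction completes the proof.

The simplest example is $x^2=1+\eps(ax+xb)$ with $s=1$. Here
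$X=1+\l/2+\l^2/8+\ldots$, $g=1$ and $\phi=X(u)/X(v)$, so that $C_1=0$ and
$C_2=-(u-v)^2/16+\ldots$. The terms with $k\ge3$ are $O(\eps^6)$, and
(\ref{defect}) gives
\be
\T x=\T\S(x^c)-\frac{\eps^4}{32}\,\T\big([a,b]^2\big)+O(\eps^5)\: .
\ee

\section*{Appendix}
\setcounter{section}{1}
\def\thesection{\Alph{section}}
\setcounter{equation}{0}

To complete the proof of (\ref{main}) we expand $x^s$ for commuting coefficients,
omitting the superscript $c$. Put $y_j=1+\l_j$, $N_{ij}=L_{ij}/n_j$ and
$u_j=w_j/n_j$. Formula (\ref{residue}) reads
\be
x^s=\Res\;\prod_jy_j^{s_j/n_j}\,\det\Big(\frac{\partial_jP_i}{P_i}\Big),\qquad
\frac{\partial_jP_i}{P_i}=\frac{\delta_{ij}}{\l_j}
-\sum_{k\ge1}\frac{\eps^k}{k}\,\partial_j\Big(\frac{A_i^k}{\l_i^k}\Big)\: .
\ee
Row $i$ contains only the coefficients of the $i$-th equation. We can therefore
extract the coefficient of $\eps^{|\nu|}a^\nu/\nu!$ row by row. A row $i\notin I$
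contributes $\delta_{ij}/\l_j$. By the multinomial theorem, a row $i\in I$
contributes
\be
(k_i-1)!\;\l_i^{-k_i}\prod_ly_l^{N_{il}}\,
\Big(\frac{k_j\delta_{ij}}{\l_j}-\frac{N_{ij}}{y_j}\Big)\: .
\ee
The rows outside $I$ reduce the determinant to its principal minor on $I$, and
the residue in each variable $\l_j$ with $j\notin I$ equals $1$. After moving the
common factors of the rows into the columns we are left with
\be
\prod_{j\in I}(k_j-1)!\;\Res\,\det_{i,j\in I}
\left(\delta_{ij}\,\frac{k_j\,y_j^{u_j}}{\l_j^{k_j+1}}
-N_{ij}\,\frac{y_j^{u_j-1}}{\l_j^{k_j}}\right),
\ee
where the residue is now taken in the variables $\l_j$ with $j\in I$. Column $j$
depends only on $\l_j$, so the residue can be taken in each entry. The entry
becomes
\be
\delta_{ij}\,k_j\binom{u_j}{k_j}-N_{ij}\binom{u_j-1}{k_j-1}
=\binom{u_j-1}{k_j-1}\,(u_j\delta_{ij}-N_{ij})\: .
\ee
The required coefficient is therefore
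\be
\det_{i,j\in I}(u_j\delta_{ij}-N_{ij})\,
\prod_{j\in I}\prod_{r=1}^{k_j-1}(u_j-r)\: .
\ee
Substituting $u_j=w_j/n_j$ and $N_{ij}=L_{ij}/n_j$ gives the coefficient in
(\ref{main}).

\end{document}
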